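\documentclass[12pt,a4paper]{amsart}
\usepackage[cm,headings]{fullpage}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\set}[2]{\ensuremath{\{ #1 \>|\> #2 \}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fD}{\mathfrak D}

\begin{document}

\title[Lie algebras with a solvable maximal subalgebra]
{Subalgebras of codimension one and modular semisimple Lie algebras with a
solvable maximal subalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zusmanovich classified the modular semisimple Lie algebras in which a solvable
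maximal subalgebra defines a long filtration. He started from Weisfeiler's
description of the associated graded algebra and computed all its filtered
deformations. We give a short proof of this classification which needs neither
cohomology nor Weisfeiler's theorem, by exhibiting a subalgebra of codimension
one in the socle. The proof works in characteristic $p>3$, instead of $p>5$.
\end{abstract}

\maketitle

\section*{Introduction}

Our aim is a short proof of the main theorem of \cite{Z2}. Let $\fL$ be a
finite-dimensional semisimple Lie algebra over an algebraically closed field of
characteristic $p$. A maximal subalgebra $\fL_0$ defines the filtration
\[
\fL_{-1}=\fL,\qquad \fL_{i+1}=\set{x\in\fL_i}{[x,\fL]\subseteq\fL_i}\quad(i\ge0).
\]
As in \cite{Z2}, we call it \emph{long} if $\fL_1\ne0$. The theorem says that,
for $p>5$, a solvable $\fL_0$ with a long filtration exists precisely when the
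socle of $\fL$ is $sl(2)\otimes O_m$ or $W_1(n)\otimes O_m$ and the quotient by
the socle is solvable. Here $W_1(n)$ is the Zassenhaus algebra and $O_m$ is a
reduced polynomial ring.

The subject began with Kuznetsov \cite{Ku}, who treated simple $\fL$ with
$\fL/\fL_0$ irreducible, for $p>3$. Weisfeiler \cite{W} removed the
irreducibility assumption for $p>5$ (see also \cite[Chapter 9]{S2} for the simple
case). For semisimple $\fL$ with a long filtration he determined the associated
graded algebra. The passage from this graded algebra back to $\fL$ is the content
of \cite{Z2}. It goes through the second cohomology of $W_1(n)\otimes A$, and
involves two spectral sequences, Harrison cohomology and the computations of
\cite{DK}. We know of no other proof in the semisimple case.

Here we avoid reconstructing $\fL$ from its graded algebra. By Block's theorem the
socle is $S\otimes O_m$ with $S$ simple, and to recognize $S$ it is enough to find
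in it a subalgebra of codimension one. For this we need a single fact about the
filtration: $\fL/\fL_0$ is a reduced polynomial ring, on which $[\fL_1,\fL]$ acts
by multiplications. The elements of the socle that map to the maximal ideal of
this ring then form a subalgebra. The fact in question can be read off from
Weisfeiler's theorem, so a reader who grants that theorem, as is done in
\cite{Z2}, may skip \S\S 2--3. We prove the fact directly, which also covers $p=5$.

Several ingredients come from earlier work. Recognition by a subalgebra of
codimension one is used in \cite[Lemma 6.3]{Z2}, after the deformations have been
found. The root space decomposition in Lemma \ref{codim} was used to restrict
these deformations already in \cite{Z1}. Realizing a graded component as a module
over a reduced polynomial ring is a standard device, cf.\ \cite{Ku} and \cite{W}.
In the ``if'' part we take the same maximal subalgebra as \cite{Z2}, which comes
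from Kuznetsov's presentation of $W_1(n)$.

In \S 1 we state the three classical theorems on which we rely. In \S 2 we
determine the first prolongation of an irreducible solvable linear Lie algebra.
In \S 3 we apply this to the lowest components of a graded algebra and obtain the
description of $\fL/\fL_0$. In \S 4 we construct the subalgebra of codimension one
and deduce the classification (Theorem \ref{main}).

\section{Preliminaries}

Throughout, the ground field $K$ is algebraically closed of characteristic $p>3$,
and all Lie algebras and modules are finite-dimensional.

For $m\ge0$, let $O_m=K[x_1,\dots,x_m]/(x_1^p,\dots,x_m^p)$, let $O_m^+$ be its
unique maximal ideal, and let $W_m=\Der(O_m)$. A subalgebra $\fD\subseteq W_m$ is
\emph{transitive} if $0$ and $O_m$ are the only $\fD$-invariant ideals of $O_m$.

The divided powers algebra $O_1(n)$ has basis $x^{(i)}$, $0\le i<p^n$,
multiplication $x^{(i)}x^{(j)}=\binom{i+j}{i}x^{(i+j)}$, and the derivation
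$\partial\colon x^{(i)}\mapsto x^{(i-1)}$. We write $x=x^{(1)}$. The Zassenhaus
algebra is the simple Lie algebra $W_1(n)=O_1(n)\partial$, and
$sl(2)\simeq\langle\partial,x\partial,x^2\partial\rangle$. All derivations of
$sl(2)$ are inner, and $\Der(W_1(n))$ is spanned by the inner derivations and the
commuting operators $(\ad\partial)^{p^t}$ (see \cite[\S 7.1]{S2}).

\begin{theorem}[Block \cite{B}]\label{block}
A nonabelian minimal ideal of a Lie algebra is isomorphic to $S\otimes O_m$ for
some simple Lie algebra $S$ and some $m\ge0$. For every simple $S$,
\[
\Der(S\otimes O_m)=\Der(S)\otimes O_m+1\otimes W_m .
\]
\end{theorem}

\begin{theorem}[Dzhumadil'daev \cite{D}]\label{dzhu}
A simple Lie algebra with a subalgebra of codimension one is isomorphic to $sl(2)$
or to some $W_1(n)$.
\end{theorem}

Both theorems are used in \cite{Z2} as well. The third one is the textbook
substitute for Lie's theorem in odd characteristic. In it, $u(P)$ denotes the
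restricted enveloping algebra of $P$.

\begin{theorem}[{Strade \cite{S1}; see \cite[\S 5.8]{SF}}]\label{strade}
Every irreducible restricted module over a solvable restricted Lie algebra $P$ is
isomorphic to $u(P)\otimes_{u(Q)}M$, for some restricted subalgebra $Q$ and some
one-dimensional restricted $Q$-module $M$.
\end{theorem}

\begin{corollary}\label{first-order}
Let $R\subseteq gl(Z)$ be solvable and irreducible. Then $Z$ can be identified
with some $O_k$ so that every element of $R$ has the form
$D+a\colon u\mapsto D(u)+au$, where $D\in W_k$ and $a\in O_k$.
\end{corollary}

\begin{proof}
The restricted subalgebra $P\subseteq gl(Z)$ generated by $R$ is solvable, as
$[P,P]\subseteq R$. Applying Theorem \ref{strade} to $Z^*$ and dualizing, we get
$Z\simeq\Hom_{u(Q)}(u(P),M^*)$. The comultiplication of $u(P)$ makes this a free
module of rank one over the algebra $\Hom_{u(Q)}(u(P),K)\simeq O_k$, where
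$k=\dim P/Q$. The action of $P$ on the algebra and on the module obeys the Leibniz
rule. It remains to choose a generator of the module.
\end{proof}

\section{The first prolongation of a solvable linear Lie algebra}

In this section $O=O_k$, and $R$ is a solvable Lie algebra of operators $D+a$ which
is irreducible on $O$. The \emph{symbol} $\sigma(D+a)=D$ is a homomorphism, so
$\fD=\sigma(R)$ is solvable. It is also transitive, because a $\fD$-invariant
ideal is an $R$-submodule.

\begin{lemma}\label{sl2}
Let $X\in W_k$ and $y\in O^+$. Suppose that for each $i=0,1,2$ some element of
$\fD$ is congruent to $y^iX$ modulo $(O^+)^{i+1}W_k$. Then $X(y)\in O^+$.
\end{lemma}

\begin{proof}
The lowest homogeneous components of the elements of $\fD$, in the standard
grading of $W_k$, span a solvable subalgebra. Let $X_0$ be the part of $X$ with
constant coefficients, and $y_1$ the linear part of $y$. If $X(y)\notin O^+$, then
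$X_0(y_1)\ne0$, and that subalgebra contains
$\langle X_0,y_1X_0,y_1^2X_0\rangle\simeq sl(2)$, a contradiction.
\end{proof}

\begin{proposition}\label{prolong}
\hfill
\begin{enumerate}
\item If $X\in W_k$ and $OX\subseteq\fD$, then $X=0$.
\item If $B\colon O\times O\to O$ is a symmetric bilinear map such that
$B(u,\cdot)\in R$ for all $u$, then $B(u,v)=buv$ for some $b\in O$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The set of all such $X$ is stable under $\fD$, since $a[D,X]=[D,aX]-D(a)X$.
Hence the ideal generated by all their values is $\fD$-invariant. It lies in $O^+$
by Lemma \ref{sl2}, so it is zero.

(ii) Let $\sigma_u\in\fD$ be the symbol of $B(u,\cdot)$, that is,
$\sigma_u(v)=B(u,v)-vB(u,1)$. Put
\[
\Gamma_B(u,v)=\sigma_u(v)-u\sigma_1(v)=B(u,v)-vB(u,1)-uB(1,v)+uvB(1,1).
\]
This map is symmetric and is a derivation in $v$, hence also in $u$. Therefore
\[
\sigma_{y^{i+1}}=(i+1)y^i\,\Gamma_B(y,\cdot)+y^{i+1}\sigma_1 .
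\]
As $p>3$, Lemma \ref{sl2} gives $\Gamma_B(y,y)\in O^+$ for all $y\in O^+$. By
polarization, all values of $\Gamma_B$ lie in $O^+$.

The maps $B$ satisfying the hypothesis form an $R$-module under
\[
(t\star B)(u,v)=tB(u,v)-B(tu,v)-B(u,tv).
\]
For $a\in O$ we have $(a\star B)(u,v)=-aB(u,v)-v\sigma_u(a)-u\sigma_v(a)$, and the
last two terms contribute nothing to $\Gamma$. So for $t=D+a\in R$,
\[
\Gamma_{t\star B}(u,v)=D(\Gamma_B(u,v))-\Gamma_B(Du,v)-\Gamma_B(u,Dv)-a\Gamma_B(u,v).
\]
Thus the values of all the $\Gamma_B$ generate a $\fD$-invariant ideal inside
$O^+$, whence $\Gamma_B=0$. Now $\sigma_u=u\sigma_1$ for all $u$, and $\sigma_1=0$
by (i). Consequently $B(u,v)=vB(u,1)=uvB(1,1)$.
\end{proof}

\begin{remark}
Part (ii) fails for $p=3$: take $R=O_1+\langle\partial,x\partial\rangle$ and
$B(u,v)=\partial(u)\partial(v)$.
\end{remark}

\section{Graded Lie algebras with a solvable null component}

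Call a $\mathbb Z$-graded Lie algebra $G=\bigoplus_iG_i$ \emph{admissible} if
\begin{itemize}
\item $G_0$ is solvable;
\item $V=G_{-1}$ is an irreducible $G_0$-module and generates $\bigoplus_{i<0}G_i$;
\item for $i\ge0$, no nonzero element of $G_i$ commutes with $V$.
\end{itemize}

\begin{lemma}\label{eigen}
Let $G$ be admissible.
\begin{enumerate}
\item If $a$ lies in an abelian ideal of $G_0$, there is $\lambda\in K$ such that,
for every $i$, the only eigenvalue of $a$ on $G_i$ is $i\lambda$. If $a$ is central
in $G_0$, it acts on $G_i$ as the scalar $i\lambda$.
\item Every nonzero ideal of $G_0$ contains an element acting invertibly on all
$G_i$ with $p\nmid i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $(\ad a)^2G_0=0$, the $p$th power of the action of $a$ on $V$ commutes
with $G_0$. By Schur's lemma, $a$ has a single eigenvalue $-\lambda$ on $V$, and it
acts as a scalar if it is central. Now use that $G_{-i}$ is a quotient of
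$V^{\otimes i}$ for $i>0$, and that $G_i$ embeds in $\Hom(V^{\otimes(i+1)},V)$ for
$i\ge0$.

(ii) The last nonzero term of the derived series of the ideal is an abelian ideal
of $G_0$. If all its elements had $\lambda=0$, their common kernel in $V$ would be a
nonzero submodule, hence all of $V$. This is impossible, as $V$ is faithful.
\end{proof}

From now on $h_a$ denotes the operator of multiplication by $a\in O$.

\begin{lemma}\label{pair}
Let $G$ be admissible, and let $j>0$ be such that $p\nmid j$, $[G_{-j},G_{-j}]=0$
and $[G_j,G_{-j}]\ne0$. Then $G_0$ can be identified with an algebra
$R\subseteq gl(O)$ as in \S 2, and there are a surjective $G_0$-homomorphism
$\pi\colon G_{-j}\to O$ and a surjective linear map $\beta\colon G_j\to O$ such that
\begin{equation}\label{bracket}
[c,z]=h_{\beta(c)\pi(z)},\qquad c\in G_j,\ z\in G_{-j}.
\end{equation}
In particular, $[G_j,G_{-j}]=\set{h_a}{a\in O}$ is an abelian ideal of $G_0$.
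\end{lemma}

\begin{proof}
Let $\pi$ be the projection of $G_{-j}$ onto an irreducible quotient. This quotient
is faithful by Lemma \ref{eigen}(ii), and we identify it with $O$ by Corollary
\ref{first-order}. For $c\in G_j$, the expression $\pi[[c,z],z']=[c,z](\pi z')$ is
symmetric in $z,z'\in G_{-j}$, because $[z,z']=0$. So it depends only on $\pi z$
and $\pi z'$, and Proposition \ref{prolong}(ii) gives \eqref{bracket} with a linear
map $\beta\ne0$.

Thus $[G_j,G_{-j}]$ consists of the $h_a$ with $a$ in the ideal of $O$ generated by
$\beta(G_j)$. As $[G_j,G_{-j}]$ is an ideal of $G_0$, this ideal of $O$ is
$\fD$-invariant, so it equals $O$. Finally, the Jacobi identity gives
$\beta([h_a,c])=-a\beta(c)$, so $\beta(G_j)$ is itself an ideal.
\end{proof}

The next lemma is known. Criteria of this type go back to Kac, see \cite{Ka} and
\cite{BGP}. We include the short computation.

\begin{lemma}\label{kac}
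A graded Lie algebra $G$ cannot contain elements $e_1,e_2\in G_d$,
$f_1,f_2\in G_{-d}$ and $h\ne0$, with $d>0$, such that for some $\gamma\ne0$
\[
[e_i,f_j]=\delta_{ij}h,\qquad [h,e_i]=\gamma e_i,\qquad [h,f_i]=-\gamma f_i .
\]
\end{lemma}

\begin{proof}
Take such elements with $d$ maximal, and rescale them so that $\gamma=1$. Put
$E=[e_1,e_2]$, $F=[f_1,f_2]$, $E_i=[e_i,E]$ and $F_i=[f_i,F]$. The Jacobi identity
gives, in turn,
\begin{gather*}
[E,f_1]=e_2,\qquad [E,f_2]=-e_1,\qquad [E,F]=2h,\\
[E_i,f_j]=3\delta_{ij}E,\qquad [E_i,F]=-3e_i,\qquad [E_i,F_j]=9\delta_{ij}h .
\end{gather*}
So $\frac19E_i$, $F_i$, $h$ satisfy the same relations in degree $3d$, with
$\gamma=3$, a contradiction.
\end{proof}

\begin{proposition}\label{depth}
Let $G=\bigoplus_{i\ge-s}G_i$ be admissible, with $[G_s,G_{-s}]\ne0$. Then $s=1$.
\end{proposition}

\begin{proof}
Suppose $s\ge2$, and put $Y=G_{1-s}$. Note that $G_{-s}$ commutes with $V$ and $Y$.

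Assume first that $p\mid s$. We have $V=[[G_s,G_{-s}],V]\subseteq[G_{s-1},G_{-s}]$,
and hence
\[
[[G_{s-1},Y],G_{-s}]=[[G_{s-1},G_{-s}],Y]=[V,Y]=G_{-s}.
\]
By Lemma \ref{pair} with $j=s-1$, the ideal $[G_{s-1},Y]$ of $G_0$ is abelian. By
Lemma \ref{eigen}(i) it acts on $G_{-s}\ne0$ by commuting nilpotent operators,
which contradicts the displayed equality.

So $p\nmid s$, and we apply Lemma \ref{pair} with $j=s$. The element $h=h_1$ is
central in $G_0$, so it acts on $G_i$ as $i\lambda$, with $\lambda\ne0$. We shall
show that $V$ has rank one over $O$, in a sense which leaves no room for a
skew-symmetric bracket.

Let $\mathcal U_i$ be the span of the products of $i$ operators $\ad v$, $v\in V$.
For $U\in\mathcal U_s$ define $\overline U\colon O\to O$ by
$\overline U(a)=\pi(Uh_a)$. For $c\in G_s$ and $z\in G_{-s}$ we have
$[Uc,z]=U[c,z]$, so $Uc\in G_0$ is the operator $a\mapsto\overline U(\beta(c)a)$.
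Taking $\beta(c)=1$ shows that $\overline U\in G_0$. In general the symbol of $Uc$
is $\beta(c)\sigma(\overline U)$, so $O\sigma(\overline U)\subseteq\fD$. By
Proposition \ref{prolong}(i), $\overline U$ is a multiplication. Thus
\begin{equation}\label{U}
\pi(Uh_a)=a\,\pi(Uh),\qquad Uc=h_{\beta(c)\pi(Uh)}\qquad(U\in\mathcal U_s).
\end{equation}
For $a\in O$ and $v\in V$ write $a\cdot v=\lambda^{-1}[v,h_a]$. Then $1\cdot v=v$,
and the first equality says that
\begin{equation}\label{linear}
\pi(T(a\cdot v))=a\,\pi(Tv)\qquad(T\in\mathcal U_{s-1}).
\end{equation}

Consider the pairing $(v,y)=\pi[v,y]$ from $V\times Y$ to $O$. Every $y\in Y$ equals
$Th$ for some $T\in\mathcal U_{s-1}$, and then $[v,Tc]=h_{\beta(c)(v,y)}$ by
\eqref{U}. So for any $y\in Y$ and $b\in O$ there is $e\in G_1$ such that
$[e,v]=h_{b(v,y)}$ for all $v\in V$. Suppose that a $2\times2$ matrix with entries
$(f_i,y_l)$, where $f_i\in V$ and $y_l\in Y$, were invertible over $O$. Using the
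entries of its inverse as the coefficients $b$, we would get $e_1,e_2\in G_1$ with
$[e_i,f_j]=\delta_{ij}h$, contrary to Lemma \ref{kac}. Hence all $2\times2$ minors
of the pairing lie in $O^+$. Since $G_0$ contains all $h_a$, it contains $\fD$, and
\[
D((v,y))=([D,v],y)+(v,[D,y])\qquad(D\in\fD).
\]
So the minors generate a $\fD$-invariant ideal, and therefore they all vanish.

The values of the pairing span $O$, so some $(v_0,y_0)$ is invertible. Let $v\in V$.
By \eqref{linear} with $T=\ad y_0$, there is $a\in O$ with $(v-a\cdot v_0,y_0)=0$.
The vanishing of the minors then gives $(v-a\cdot v_0,Y)=0$. The kernel of the
pairing in $V$ is a proper submodule, so $v=a\cdot v_0$.

Finally, for $T\in\mathcal U_{s-2}$ consider the alternating map
$\omega(u,v)=\pi(T[u,v])$ on $V$. By \eqref{linear},
$\omega(u,a\cdot v)=a\,\omega(u,v)$. Hence
$\omega(a\cdot v_0,b\cdot v_0)=ab\,\omega(v_0,v_0)=0$, that is, $\omega=0$. But the
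elements $T[u,v]$ span $G_{-s}$, and $\pi\ne0$, a contradiction.
\end{proof}

We can now prove the fact announced in the Introduction.

\begin{corollary}\label{quotient}
Let $\fL$ be semisimple, with a solvable maximal subalgebra $\fL_0$ defining a long
filtration. Then $\fL/\fL_0$ can be identified with some $O=O_k$ so that the
operators induced on it by $[\fL_1,\fL]$ are exactly the multiplications.
\end{corollary}

\begin{proof}
We use the Weisfeiler filtration (see \cite[\S 2.4]{PS}). Put $F_0=\fL_0$, choose an
irreducible submodule $F_{-1}/F_0$ of $\fL/\fL_0$, and set
\[
F_{-i-1}=F_{-i}+[F_{-1},F_{-i}]\quad(i\ge1),\qquad
F_{i+1}=\set{x\in F_i}{[x,F_{-1}]\subseteq F_i}\quad(i\ge0).
\]
By maximality, $F_{-1}$ generates $\fL$. So $\bigcup F_i=\fL$, and $\bigcap F_i$ is a
solvable ideal, hence zero. The associated graded algebra $G$ is admissible.

For $j\ge0$ put $G_{<-j}=\bigoplus_{i<-j}G_i$. This space is stable under $G_0$ and
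$V$, hence so is its centralizer in $G$. Let $C_j$ be the component of degree $j$ of
this centralizer. Then $C_0=0$. If $0\ne x\in\fL_1$, say
$x\in F_j\setminus F_{j+1}$, then $[x,\fL]\subseteq F_0$ shows that the image of $x$
in $G_j$ lies in $C_j$. So there is a least $s\ge1$ with $C_s\ne0$. We have
$[C_s,G_{-s}]\ne0$, for otherwise $0\ne[V,C_s]\subseteq C_{s-1}$.

The normalizer $H$ of $G_{<-s}$ in $G$ is a graded subalgebra containing $C_s$ and
all $G_i$ with $i\le0$. Proposition \ref{depth}, applied to $H/G_{<-s}$, gives
$s=1$. So $[C_1,V]$ is a nonzero ideal of $G_0$ which centralizes $G_{-2}$. By Lemma
\ref{eigen}(ii), $G_{-2}=0$. Therefore $F_i=\fL_i$ for all $i\ge-1$. Now apply Lemma
\ref{pair} to $G$ with $j=1$. The map $\pi$ is bijective, as $V$ is irreducible.
\end{proof}

\section{Classification of semisimple algebras with a long filtration}

\begin{lemma}\label{codim}
Let $\fL$ be semisimple, with a solvable maximal subalgebra $\fL_0$ defining a long
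filtration. Then $\fL$ has a unique minimal ideal $I$, the quotient $\fL/I$ is
solvable, and $I$ has a subalgebra of codimension one.
\end{lemma}

\begin{proof}
A nonzero ideal $J$ is not solvable, so $\fL=J+\fL_0$ and $\fL/J$ is solvable. Hence
the stable term $I\ne0$ of the derived series of $\fL$ lies in every nonzero ideal,
and $\fL=I+\fL_0$.

Identify $\fL/\fL_0$ with $O$ as in Corollary \ref{quotient}. The subspace
\[
Q=\set{x\in I}{x+\fL_0\in O^+}
\]
has codimension one in $I$. We claim that it is a subalgebra.

Choose $h\in[\fL_1,\fL]$ acting on $O$ as $-1$. It acts as $i$ on
$\fL_i/\fL_{i+1}\subseteq\Hom(O^{\otimes(i+1)},O)$. Hence $\fL$ is the sum of the
generalized eigenspaces $\fL_{[i]}$ of $\ad h$, $i\in\mathbb Z/p\mathbb Z$, and
\begin{equation}\label{roots}
\fL_{[i]}\subseteq\fL_1\ \text{ for }i\ne0,-1,\qquad
\fL_{[0]}\subseteq\fL_0,\qquad \fL_{[-1]}\cap\fL_0\subseteq\fL_1 .
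\end{equation}
The sum $\sum_{i\ne0}(\fL_{[i]}+[\fL_{[i]},\fL_{[-i]}])$ is a nonzero ideal, so it
contains $I$. In each of its brackets one factor lies in $\fL_1$, so
$I\subseteq\fL_{[-1]}+\fL_1+[\fL_1,\fL]$. By \eqref{roots},
\[
I\cap\fL_0\subseteq\fL_1+[\fL_1,\fL].
\]
Thus $I\cap\fL_0$ acts on $O$ by multiplications, and $[I\cap\fL_0,Q]\subseteq Q$.
Again by \eqref{roots}, $Q=(Q\cap\fL_{[-1]})+(I\cap\fL_0)$, and the bracket of two
elements of the first summand lies in
$I\cap\fL_{[-2]}\subseteq I\cap\fL_0\subseteq Q$. This proves the claim.
\end{proof}

For $p>5$, the following is \cite[Theorem 6.4]{Z2}.

\begin{theorem}\label{main}
Over an algebraically closed field of characteristic $p>3$, a Lie algebra $\fL$ is
semisimple and has a solvable maximal subalgebra defining a long filtration if and
only if, up to isomorphism, one of the following holds:
\begin{enumerate}
\item $\fL=sl(2)\otimes O_m+1\otimes\fD$, where $\fD$ is a solvable transitive
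subalgebra of $W_m$;
\item $W_1(n)\otimes O_m\subseteq\fL\subseteq\Der(W_1(n))\otimes O_m+1\otimes W_m$,
and the projection $\fD$ of $\fL$ to $W_m$ is solvable and transitive.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{``Only if'' part.}
Let $I$ be the minimal ideal and $Q\subset I$ a subalgebra of codimension one, given
by Lemma \ref{codim}. The centralizer of $I$ is an ideal not containing $I$, so it
is zero. By Theorem \ref{block},
\begin{equation}\label{sandwich}
I=S\otimes O_m\subseteq\fL\subseteq\Der(I)=\Der(S)\otimes O_m+1\otimes W_m
\end{equation}
with $S$ simple. The projection $\fD$ of $\fL$ to $W_m$ is a quotient of $\fL/I$, so
it is solvable. It is transitive, since a $\fD$-invariant ideal $J$ gives the ideal
$S\otimes J$ of $\fL$.

We claim that $Q$ contains the nilpotent ideal $N=S\otimes O_m^+$ of $I$. Otherwise
$N\cap Q$ is a subalgebra of codimension one in $N$. It is then an ideal of $N$, and
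so of $I=Q+N$. The perfect algebra $I$ acts trivially on the one-dimensional module
$N/(N\cap Q)$, which contradicts $[I,N]=N$.

So $Q/N$ has codimension one in $I/N\simeq S$. By Theorem \ref{dzhu}, $S$ is $sl(2)$
or $W_1(n)$. In the first case $\Der(S)=S$, and \eqref{sandwich} gives (i). In the
second case it gives (ii).

\emph{``If'' part.}
We have \eqref{sandwich} with $S=sl(2)$ or $W_1(n)$. The quotient $\fL/I$ is
solvable, because $\fD$ is solvable and $\Der(S)/S$ is abelian.

Let $\mathfrak a$ be a solvable ideal of $\fL$. Then
$\mathfrak a\cap I\subseteq S\otimes O_m^+$. The coordinates of the elements of
$\mathfrak a\cap I$, with respect to a basis of $S$, generate a $\fD$-invariant ideal
inside $O_m^+$, so $\mathfrak a\cap I=0$. Hence $[\mathfrak a,I]=0$, and
$\mathfrak a=0$. Thus $\fL$ is semisimple.

Put $A=O_m$ if $S=sl(2)$, and
$A=\langle x^{(pl)}\mid 0\le l<p^{n-1}\rangle\otimes O_m$ if $S=W_1(n)$. This is a
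local algebra, and $I$ is the direct sum of the spaces $I_i=Ax^{i+1}\partial$, where
$-1\le i\le1$ or $-1\le i\le p-2$, respectively. We have $x^p=0$ and
$x\partial(A)=0$, whence
\begin{equation}\label{witt}
[ax^{i+1}\partial,\,bx^{j+1}\partial]=(j-i)\,ab\,x^{i+j+1}\partial
\qquad\text{unless } i=j=-1 .
\end{equation}
In particular, the $I_i$ are the eigenspaces of $\ad(x\partial)$ in $I$. Let $C$ be
the generalized null space of $\ad(x\partial)$ in $\fL$. It is a subalgebra which
normalizes each $I_i$, and $C\cap I=I_0$, $C+I=\fL$. So $P=C+\sum_{i>0}I_i$ is a
subalgebra, and $\fL=P\oplus A\partial$.

Let $\fL_0$ be a maximal subalgebra containing $P$. Then $\fL_0=P\oplus J\partial$,
where $J$ is a proper ideal of $A$ by \eqref{witt} with $i=0$, $j=-1$. Since $A$ is
local, the image of $\fL_0\cap I$ in $S=I/(S\otimes O_m^+)$ lies in the solvable
subalgebra spanned by the $x^{(i)}\partial$ with $i\ge1$. As $S\otimes O_m^+$ and
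$\fL/I$ are solvable, so is $\fL_0$. Finally, $[I_1,\fL]\subseteq P\subseteq\fL_0$,
so $0\ne I_1\subseteq\fL_1$, and the filtration is long.
\end{proof}

\begin{remark}
We have used the definition of a long filtration given in \cite{Z2}. Another common
convention asks only that $F_1\ne0$, in the notation of the proof of Corollary
\ref{quotient}. For semisimple $\fL$, solvable $\fL_0$ and $p>5$, this condition
forces $F_{-1}=\fL$ by Weisfeiler's theorem (\cite[Theorem II.1.3]{W}, quoted as
\cite[Theorem 1.5]{Z2}), so the two conventions agree. Hence for $p>5$ Theorem
\ref{main} holds under either of them. This remark is the only place where we invoke
that theorem.
\end{remark}

\end{document}
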